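\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Comments on first-order formalism for Chern-Simons actions in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Chern-Simons actions have an equivalent form that is linear in derivatives and whose gauge transformations contain no derivatives of the fields. For gauge, $p$-form, gravitational and mixed Chern-Simons terms, added to any invariant Lagrangian, the answer depends only on the degree $k$ of the defining polynomial in the curvatures. Whatever auxiliary fields are introduced, some term of an action with such transformations contains at least $k-1$ derivatives, and this bound is attained. The first-order form therefore always exists in 3D and 4D, but does not exist for 5D Maxwell-Chern-Simons theory, 11D supergravity or 7D gravitational Chern-Simons terms. Allowing one derivative of the fields in the gauge transformations removes the obstacle for every $k$.
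\end{abstract}

\maketitle

In their comment \cite{KK} on a note by Deser \cite{Deser}, Kiriushcheva and Kuzmin show that topologically massive electrodynamics (TME) in 3D \cite{DJT} has equivalent Lagrangians which are linear in derivatives and gauge invariant up to a surface term. As in first-order Yang-Mills theory, their gauge transformations contain no derivatives of the fields. One might expect every Chern-Simons (CS) action to have a formulation of this kind. We prove that this is so in at most four dimensions, and we find exactly which CS terms forbid it in higher dimensions.

The survival of gauge symmetry as such is not in question. Julia and Silva \cite{JS1} give a general formula that extends a symmetry to auxiliary fields, but its result may contain derivatives of the fields. Grigoriev's parent formulation \cite{Parent} provides a first-order action for a generic gauge theory, with the help of additional pure gauge fields. The first-order 11D supergravity of \cite{JS1} and the recent multisymplectic form of higher CS theories \cite{BGS} remain nonlinear in first derivatives. The closest earlier observation known to us is in \cite{JS2}: the usual closed symplectic current of the 5D abelian CS Lagrangian is not gauge invariant, while the invariant current constructed there is not closed. We know of no earlier result that excludes a better choice of auxiliary fields.

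The difficulty is first seen in the 5D analogue of TME,\footnote{Wedge products are implicit, and $\simeq$ denotes equality up to a surface term. All considerations are local in spacetime, and Lagrangians have no explicit dependence on the coordinates.}
\begin{equation}
\label{1} M_2=-\tfrac12 f*f+\kappa Aff,\qquad f=dA .
\end{equation}
The multiplier method of \cite{KK}, with an independent two-form $F$ and three-form $W$, gives
\begin{equation}
\label{2} M_1=-\tfrac12 F*F+\kappa AFF+W(f-F).
\end{equation}
Under the transformations
\begin{equation}
\label{3} \delta A=d\epsilon,\qquad \delta F=0,\qquad \delta W=2\kappa\, d(\epsilon F)
\end{equation}
we have $\delta M_1=\kappa\,d(2\epsilon Ff-\epsilon FF)$, so gauge invariance is intact. However, $\delta W$ contains $dF$, whereas in 3D it is just proportional to $d\epsilon$. We will see that no other set of auxiliary fields avoids such a derivative.

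To state the general result, let the fields $\phi$ in $n$ dimensions consist of a Yang-Mills potential $A$ with compact Lie algebra $\mathfrak g$, abelian $p$-form potentials $B^a$ of any degrees $p\geq1$, tensor matter $\psi$ in a linear representation of $\mathfrak g$, and a metric $g$. The metric is either dynamical or fixed and flat. With $\Gamma^\rho{}_\nu=\Gamma^\rho_{\mu\nu}dx^\mu$ the Christoffel connection, put
\[
{\cal A}=(\Gamma,A,B),\qquad {\cal A}^2=(\Gamma^2,A^2,0),\qquad {\cal F}=d{\cal A}+{\cal A}^2=(R,f,h).
\]
We consider the Lagrangians
\begin{equation}
\label{4} L=L_0+Q({\cal A},{\cal F}),\qquad
Q=\int_0^1 ds\;{\cal A}\cdot\frac{\partial P}{\partial{\cal F}}\Big(s{\cal F}+(s^2-s){\cal A}^2\Big).
\end{equation}
Here $L_0$ is any exactly invariant Lagrangian built smoothly from $g$, the tensors $T=(\psi,{\cal F})$ and finitely many of their covariant derivatives. The CS term $Q$ formally satisfies $dQ=P({\cal F})$. The polynomial $P$ has form degree $n+1$ and is built from the $h^a$, the invariant polynomials of $f$ and, if the metric is dynamical, the traces ${\rm tr}R^{2j}$. We denote by $k$ the largest number of curvature factors in a term of $P$. Thus $k=2$ for TME and for topologically massive gravity (TMG), and $k=3$ for (\ref{1}).

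A \emph{formulation} of $L$ is a local Lagrangian $L'(\phi,y)$ with finitely many auxiliary fields $y$. This means that the equations $\delta L'/\delta y=0$ are equivalent to
\begin{equation}
\label{5} y=y_0(\phi,\partial\phi,\ldots,\partial^r\phi),
\end{equation}
and that $L'(\phi,y_0)\simeq L$. We require this, with smooth $L'$ and $y_0$, only near the trivial configuration $g=\eta$, $A=B=\psi=0$. An expression has \emph{weight} at most $w$ if it is polynomial in the derivatives of the fields and each term contains at most $w$ derivatives of fields in total. The dependence on undifferentiated fields is arbitrary. A \emph{first-order form} is a formulation of weight at most one, like (\ref{2}) and the Lagrangians of \cite{KK}.

Let $\varepsilon=(\xi,\epsilon,\Lambda)$ be the parameters of diffeomorphisms (absent for a fixed metric), of Yang-Mills transformations, and of $\delta B=d\Lambda$. We call a formulation \emph{pointwise} if $L'$ is invariant, up to a surface term, under the usual transformations of $\phi$ together with
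\begin{equation}
\label{6} \delta y=\xi^\mu\partial_\mu y+Y(\phi,y;\varepsilon,\partial\varepsilon,\ldots).
\end{equation}
The function $Y$ is linear in the parameters and may contain any finite number of their derivatives, but no derivatives of the fields. Tensors and connections transform in this way. We do not assume that $Y$ is linear in the fields or that the algebra closes off shell.

Our result is the following. For every Lagrangian (\ref{4}):

(I) \emph{A pointwise formulation of weight at most $w$ can exist only if $w\geq k-1$.}

(II) \emph{There is a pointwise formulation of weight at most $\max(1,k-1)$.}

(III) \emph{There is a first-order form whose gauge transformations have weight at most one.}

\noindent In particular, \emph{a pointwise first-order form exists if and only if $k\leq2$}. Every curvature has form degree at least two, so this condition always holds for $n\leq4$.

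Let us begin with (I). Suppose that $L'$ is pointwise and has weight at most $w$. Because $\delta\phi$ does not involve $y$, the expressions $\delta L'/\delta y$ transform linearly among themselves. Gauge transformations therefore preserve the relation (\ref{5}). Write $z=(\phi,y)$ and $u=(\phi,\partial\phi,\ldots,\partial^r\phi)$, taking $r\geq1$, so that (\ref{5}) reads $z=\Phi(u)$. The transformations have the form
\[
\delta z=\xi^\mu\partial_\mu z+Z(z;\varepsilon,\ldots),\qquad
\delta u=\xi^\mu\partial_\mu u+U(u;\varepsilon,\ldots),
\]
and the preservation of (\ref{5}) is the identity $(\partial\Phi/\partial u)\,U=Z(\Phi)$.

This identity is algebraic in $u$, which is where the pointwise property enters. It remains true when the components of $u$ are treated as \emph{independent} fields, as in the Ostrogradsky procedure. Hence the Lagrangian
\begin{equation}
\label{7} K(u)=L'(\Phi(u))
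\end{equation}
of the independent fields $u$ has three properties. It has weight at most $w$, it is gauge invariant up to a surface term, and it reduces to $L$, up to a surface term, when the $u$ are replaced by the derivatives they stand for. Nothing else about $L'$ will be used.

If $P$ does not contain $R$, the bound follows from the response of the theory to a uniform field. Set $g=\eta$ and $\psi=0$, and restrict $A$ to a Cartan subalgebra, making the same restrictions on the components of $u$ that represent derivatives. Denote the remaining potentials, including the $B^a$, by $a$, and the remaining components of $u$ by $v$. A gauge transformation with parameter linear in $x$ shifts $a$ by an arbitrary constant and changes nothing else. Consequently the Euler-Lagrange expressions $K_a$ and $K_v$ of the restricted Lagrangian $K(a,v)$ do not depend on undifferentiated $a$.

Consider a background on which $\partial_\mu a=c_\mu$ and $v$ are constant and unrelated. The linearization of $(K_a,K_v)$ about it has constant coefficients. It is also formally self-adjoint, being a second variation. Its part without derivatives is therefore a symmetric matrix, so on this background
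\begin{equation}
\label{8} \frac{\partial K_a}{\partial v}=\frac{\partial K_v}{\partial a}=0 .
\end{equation}
Thus $K_a$ is there a function $J(c)$ of $c$ alone. Since $K_a$ has weight at most $w$, the function $J$ is a polynomial of degree at most $w$.

Now identify $v$ with the derivatives of $a$. The chain rule gives
\[
\frac{\delta L}{\delta a}=K_a-\partial_\mu K_{v_\mu}+\partial_\mu\partial_\nu K_{v_{\mu\nu}}-\ldots
\]
For $a=c_\mu x^\mu$ all the $K_v$ are constant, so $\delta L/\delta a=J(c)$. We can also compute this from (\ref{4}). The restriction of $L_0$ depends only on derivatives of $a$, and contributes derivatives of constants. Only the CS term remains:
\begin{equation}
\label{9} J(c)=\pm\frac{\partial P}{\partial(da)},\qquad da=dx^\mu c_\mu .
\end{equation}

The right-hand side has degree exactly $k-1$ for at least one of the potentials. Indeed, an invariant polynomial on $\mathfrak g$ is determined by its restriction to a Cartan subalgebra, so the restricted $P$ still has degree $k$. Its derivatives have form degree at most $n$. A nonzero polynomial of such form degree does not vanish on all constant forms, as one sees by assigning disjoint sets of coordinate directions to the factors of a monomial. Therefore $w\geq k-1$.

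For (\ref{1}), a uniform field induces the current $J=3\kappa ff$, while a pointwise first-order form could only produce a current linear in $f$, like that of TME. The argument does not depend on the nature of the frozen fields. It applies without change to 5D minimal supergravity and to 11D supergravity \cite{CJS}, with a constant vielbein and vanishing fermions. Neither theory has a first-order form in which even the vector or three-form gauge transformations alone are pointwise.

The second case is gravity. Terms of $P$ containing $R$ are invisible to the test above, and we replace the current $J$ by a closed differential form. We use the variational bicomplex \cite{And}, with total differential $d=d_H+d_V$, where $d_H$ is the spacetime differential and $d_V$ the variation. An $(i,q)$-form has $i$ factors $dx$ and $q$ variations. Its weight includes the derivatives acting on the variations, so $d_V$ does not increase weight. A form is called invariant if it is preserved by all gauge transformations and diffeomorphisms, the latter acting also on $x$.

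We need the following exactness property, both for forms built from $\phi$ and for forms built from the independent fields $u$.\footnote{Exactness of invariant rows of the bicomplex is known \cite{And,AP}. We give the proof because we need the estimate on the weight.} \emph{Let $\alpha$ be an invariant $(i,q)$-form with $q\geq1$, which is $d_H$-closed if $i<n$ and $d_H$-exact if $i=n$. Then $\alpha=d_H\beta$ with $\beta$ invariant. For the fields $u$, if $\alpha$ has weight at most $s$, then $\beta$ can be chosen of weight at most $s-1$. In particular, $\alpha=0$ if $s=0$.}

To prove it, we choose a tensorial basis $\Theta$ of the variations. For $\phi$ we take $\Theta=d_V\phi$. For $u$ we take the tensors $\nabla_{(\mu_1}\cdots\nabla_{\mu_j)}d_V\phi$, $0\leq j\leq r$, written out in terms of $u$ and $d_Vu$. These have weight zero and are related to $d_Vu$ by an invertible triangular matrix. The connections $\Gamma$ and $A$ are algebraic functions of $u$ and transform correctly, so they define a covariant derivative for the independent fields, which raises weight by at most one.

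Expand $\alpha$ in symmetrized covariant derivatives of $\Theta$, and let $\alpha_\ell$ be the part with the largest total number $\ell$ of such derivatives. Its coefficients are tensors, of weight at most $s-\ell$ in the case of $u$. Represent the derivatives on the $q$ variations by commuting covectors $\zeta_1,\ldots,\zeta_q$. On the leading part $d_H$ acts as the operator $\sigma$ below, and we introduce its partner $\sigma^*$:
\[
\sigma=dx^\mu\zeta_\mu,\qquad \sigma^*=\frac{\partial}{\partial(dx^\mu)}\frac{\partial}{\partial\zeta_\mu},\qquad
\zeta=\sum_{j=1}^q\zeta_j,\qquad \frac{\partial}{\partial\zeta}=\frac1q\sum_{j=1}^q\frac{\partial}{\partial\zeta_j}.
\]
Both respect permutations of the variations, and
\begin{equation}
\label{10} \Delta\equiv\sigma\sigma^*+\sigma^*\sigma=n-i+\zeta_\mu\frac{\partial}{\partial\zeta_\mu}.
\end{equation}
The operator $\Delta$ commutes with $\sigma$. It is invertible for $i<n$, and on the image of $\sigma$ for $i=n$.

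If $i<n$, closedness gives $\sigma\alpha_\ell=0$, so $\alpha_\ell$ is in the image of $\sigma$. If $i=n$, write $\alpha=d_H\beta'$. As long as $\beta'$ has $\ell$ or more derivatives on the variations, its leading part is $\sigma$-closed and can be removed by subtracting a $d_H$-exact form. So again $\alpha_\ell$ is in the image of $\sigma$. In both cases $\alpha_\ell=\sigma(\sigma^*\Delta^{-1}\alpha_\ell)$, and $\alpha_\ell=0$ if $\ell=0$. The operator $\sigma^*\Delta^{-1}$ is a constant tensorial operation which removes one derivative. Hence $\sigma^*\Delta^{-1}\alpha_\ell$ is an invariant form, of weight at most $s-1$ in the case of $u$. Subtracting its $d_H$ from $\alpha$ lowers $\ell$ without raising the weight, and induction completes the proof.

We apply this to the Euler-Lagrange form $\omega_1=d_Vu\cdot\delta K/\delta u$ of (\ref{7}). It is an invariant $(n,1)$-form of weight at most $w$, and it differs from $d_VK$ by a $d_H$-exact term. Thus $d_V\omega_1$ is $d_H$-exact, and we can solve successively
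\begin{equation}
\label{11} d_V\omega_q+d_H\omega_{q+1}=0,\qquad q=1,2,\ldots
\end{equation}
At each later step $d_V\omega_q$ is $d_H$-closed by the preceding equation. The $(n+1-q,q)$-form $\omega_q$ is invariant and has weight at most $w+1-q$, so the chain stops with $d_V\omega_{w+1}=0$. Replacing $u$ by the derivatives of $\phi$, we obtain a closed invariant form
\begin{equation}
\label{12} \omega=\omega_1+\ldots+\omega_{w+1},
\end{equation}
every term of which has at least $n-w$ factors $dx$. Its $(n,1)$ part equals $d_VL$ up to a $d_H$-exact term.

The Lagrangian (\ref{4}) supplies another such form. The curvatures computed with the total differential, $\hat{\cal F}={\cal F}+d_V{\cal A}$, are covariant. The form $P(\hat{\cal F})=dQ({\cal A},\hat{\cal F})$ is closed and invariant, and its $(n,1)$ part is $d_VQ$ up to a $d_H$-exact term. Therefore $P(\hat{\cal F})+dL_0-\omega$ is a closed invariant form with $d_H$-exact $(n,1)$ part. By the exactness property, we can remove this part by subtracting $d$ of an invariant form. The $(n-1,2)$ part is then $d_H$-closed and can be removed in the same way, and so on. The outcome is
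\begin{equation}
\label{13} P(\hat{\cal F})=\omega+d\beta,\qquad \beta\ \hbox{invariant}.
\end{equation}

It remains to show that (\ref{13}) is impossible for $w<k-1$. We evaluate it on gauge variations of the trivial configuration.\footnote{The passage from invariant forms to cochains of formal vector fields is taken from \cite{And,FP}. The computation that follows is that of Gelfand and Fuks \cite{GF,Fuks}; for its extension by gauge transformations see \cite{Kh}. We include $p$-forms and keep track of the number of factors $dx$.} The Taylor series at $x=0$ of $\xi$, $\epsilon$ and the closed forms $b^a=d\Lambda^a$ make up a Lie algebra
\[
\mathfrak w=\mathbb R^n\oplus\mathfrak r\oplus\mathfrak w_+,\qquad \mathfrak r=\mathfrak{gl}_n\oplus\mathfrak g .
\]
Here $\mathbb R^n$ consists of the translations and $\mathfrak r$ of linear $\xi$ and constant $\epsilon$. The subalgebra $\mathfrak w_+$ consists of $\xi=O(x^2)$, $\epsilon=O(x)$ and all $b^a$. The subalgebra $\mathfrak k=\mathfrak{so}(n-1,1)\oplus\mathfrak g$ fixes the trivial configuration at $x=0$.

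Evaluating an invariant form at this point, on the generators of $\mathfrak w$, gives a Lie algebra cochain of $\mathfrak w$ relative to $\mathfrak k$. Under this map $d$ becomes the Lie algebra differential. We write cochains as polynomials in anticommuting Taylor coefficients, so that $dx^\mu$ becomes $\theta^\mu=\xi^\mu(0)$. The relative cochains with at least $s$ factors $\theta$ form a subcomplex $C^s$, and $\omega$ is mapped into $C^{n-w}$. Up to signs, which play no role, the curvatures $\hat{\cal F}$ become
\begin{equation}
\label{14} {\sf R}^\rho{}_\nu=\theta^\mu\partial_\mu\partial_\nu\xi^\rho,\qquad
{\sf f}=\theta^\mu\partial_\mu\epsilon,\qquad
{\sf h}^a=\frac1{p!}\theta^{\mu_1}\cdots\theta^{\mu_p}b^a_{\mu_1\ldots\mu_p}.
\end{equation}

Let ${\cal P}$ be the algebra of $\mathfrak r$-invariant polynomials in $\theta$ and the Taylor coefficients belonging to $\mathfrak w_+$. Invariance under $\mathfrak{gl}_n$ means that all spacetime indices are contracted. By the symmetry of derivatives, $\partial^j\xi$ and $\partial^j\epsilon$ can each be contracted with at most one $\theta$. Since $db=0$, the coefficient $\partial^jb$ can be contracted with at most $p$ of them. The excess of lower over upper indices in these coefficients is $j-1$, $j$ and $p+j$, respectively. No coefficient absorbs more $\theta$'s than its excess, while the total excess must equal the number of $\theta$'s. Equality must therefore hold for every factor, which leaves only the combinations (\ref{14}). So ${\cal P}$ is generated by the ${\rm tr}\,{\sf R}^j$, the invariant polynomials of ${\sf f}$, and the ${\sf h}^a$. All these are closed.

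Up to degree $n$ in $\theta$, these generators obey no relations other than graded commutativity. To see this, take a polynomial homogeneous in each of ${\sf R}$, ${\sf f}$ and the ${\sf h}^a$, and assign separate coordinate directions to all its factors. Evaluate it on the translations in these directions and on the following elements. For the $m$ factors ${\sf R}$ take $\frac12(x^j)^2\partial_{\pi(j)}$, $j=1,\ldots,m$, where $\pi$ is a permutation. For each ${\sf f}$ take its coordinate times an arbitrary element of $\mathfrak g$. For each ${\sf h}^a$ take the constant form along its directions. Up to a nonzero factor, the result is the polarized invariant of $\mathfrak g$ that multiplies the product of traces with the cycle type of $\pi$. Thus every coefficient is detected.

We can now compute the cohomology. The quotient $C^s/C^{s+1}$ is the complex of $\mathfrak r\oplus\mathfrak w_+$ relative to $\mathfrak k$, with values in polynomials of degree $s$ in $\theta$. The polynomials in $\theta$ and the $\mathfrak w_+$ coefficients form a direct sum of finite-dimensional irreducible modules of the reductive algebra $\mathfrak r$. A nontrivial irreducible module has no $(\mathfrak r,\mathfrak k)$ cohomology, so only the invariants contribute. The cohomology of $C^s/C^{s+1}$ is therefore
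\begin{equation}
\label{15} H\big(\mathfrak{gl}_n,\mathfrak{so}(n-1,1)\big)\otimes{\cal P}_s ,
\end{equation}
where ${\cal P}_s$ is the part of ${\cal P}$ of degree $s$ in $\theta$.

A spatial reflection preserves each $C^s$ and fixes ${\cal P}$. After averaging the image of (\ref{13}) over it, we may keep only even cochains. The even part of the first factor in (\ref{15}) is the exterior algebra on classes of degree $2j-1$, for odd $j\leq n$. These classes are the $\theta$-independent parts of relative cochains $\tau_j$ with\footnote{These are standard facts \cite{Fuks}. Explicitly, $\tau_j$ is the image of the transgression form between $\Gamma$ and $\Gamma+\frac12g^{-1}d_Vg$. The latter connection preserves the metric in all directions, so the odd traces of its curvature vanish.}
\begin{equation}
\label{16} d\tau_j={\rm tr}\,{\sf R}^j,\qquad j\ \hbox{odd}.
\end{equation}
Let ${\cal W}=\bigwedge(\tau_1,\tau_3,\ldots)\otimes{\cal P}$ with the differential (\ref{16}), and let ${\cal W}^s$ be spanned by the terms whose ${\cal P}$ factor has degree at least $s$ in $\theta$. By (\ref{15}), the natural map from ${\cal W}^s/{\cal W}^{s+1}$ to the even part of $C^s/C^{s+1}$ is an isomorphism in cohomology. By induction on $s$, so is the map from ${\cal W}/{\cal W}^s$ to the even part of $C^0/C^s$.

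Equation (\ref{13}) says that $P({\sf R},{\sf f},{\sf h})$ is exact modulo $C^{n-w}$. Hence it is exact in ${\cal W}$ modulo ${\cal W}^{n-w}$. Set all the $\tau_j$ and all odd traces to zero. By (\ref{16}) this annihilates every exact element, and it leaves $P$ unchanged. It follows that every term of $P$ has degree at least $n-w$ in $\theta$. But each factor (\ref{14}) contains one $\theta$ fewer than its form degree, so the terms with $k$ curvatures have degree $n+1-k\leq n$ in $\theta$. They are nonzero by the independence shown above. Therefore $n+1-k\geq n-w$, which proves (I).

For example, a pointwise formulation of the 5D mixed term $A\,{\rm tr}R^2$ needs two derivatives. One of the 7D gravitational terms, with $P$ any nonzero combination of ${\rm tr}R^4$ and $({\rm tr}R^2)^2$, needs three.

The constructions (II) and (III) use Lagrange multipliers as in \cite{KK}. Let $L_0$ depend on $T,\nabla T,\ldots,\nabla^NT$. Introduce an independent symmetric affinity $\Gamma$, tensors $t_0,\ldots,t_N$ and tensor densities $\lambda,\lambda_0,\ldots,\lambda_N$, and take
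\begin{equation}
\label{17} L'=L_0(g,t_0,\ldots,t_N)+Q({\cal A},{\cal F})+\lambda\cdot\nabla g+\lambda_0\cdot(T-t_0)+\sum_{j=1}^N\lambda_j\cdot(\nabla t_{j-1}-t_j).
\end{equation}
Here $\nabla$ and ${\cal F}$ are built from the independent $\Gamma$. For a fixed metric, $\Gamma$ and $\lambda$ are omitted.

The equations for the multipliers make $\Gamma$ the Christoffel connection and give $t_j=\nabla^jT$. Those for $t_N,\ldots,t_0$ determine $\lambda_N,\ldots,\lambda_0$ in turn. The equation for $\Gamma$ then determines $\lambda$, because $\Gamma\mapsto\nabla g$ is an invertible affine map. So (\ref{17}) is a formulation of $L$. Every field transforms as a tensor, a density or a gauge potential, and all terms except $Q$ are exactly invariant. The term $Q$ is invariant up to a surface term and has weight at most $k-1$, while the other terms have weight at most one. This proves (II).

For TMG, the case left unfinished in \cite{KK}, the Einstein term is already linear in derivatives of $\Gamma$ and the $t_j$ can be dropped. Deser's doubly Palatini Lagrangian becomes a pointwise first-order form of TMG once the single term $\lambda^{\rho\mu\nu}\nabla_\rho g_{\mu\nu}$ is added. Multiplier formulations of TMG are known; see, e.g., \cite{Carlip} for the dreibein version.

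To obtain (III), let $t$ be the components of $t_0$ that represent ${\cal F}$, and replace $Q({\cal A},{\cal F})$ in (\ref{17}) by $Q({\cal A},t)$. The result has weight one, and its auxiliary fields are eliminated in the same order. Under the previous transformations only the new term fails to be invariant. Regarded as a matrix of one-forms, $\Gamma$ changes by a Lie derivative and a gauge transformation with parameter $\partial_\nu\xi^\rho$. Since $Q$ is invariant under constant transformations in $\mathfrak{gl}_n\oplus\mathfrak g$,
\[
\delta Q({\cal A},t)\simeq d\gamma\cdot S({\cal A},t),\qquad \gamma=(\partial\xi,\epsilon,\Lambda),\qquad S=\frac{\partial Q}{\partial{\cal A}}\bigg|_t .
\]

In the algebra generated by ${\cal A}$ and ${\cal F}$, the anticommutator of $d$ and $\partial/\partial{\cal A}$ generates these constant transformations. Moreover, $dQ=P$ does not depend on ${\cal A}$. Hence $dS({\cal A},{\cal F})=0$ follows formally from $d{\cal A}={\cal F}-{\cal A}^2$ and the Bianchi identity $D{\cal F}=0$. For independent $t$ these two relations are violated by $\chi={\cal F}-t$ and by $Dt=-D\chi$, so
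\begin{equation}
\label{18} dS({\cal A},t)=\chi\cdot\frac{\partial S}{\partial{\cal A}}-D\chi\cdot\frac{\partial S}{\partial t}.
\end{equation}
Integrating by parts twice gives $\delta Q\simeq\rho\cdot\chi$, where $\rho$ is linear in the parameters and contains at most one derivative of the fields. Adding $-\rho$ to the corresponding components of $\delta\lambda_0$ restores invariance. This proves (III), of which (\ref{3}) is the simplest instance.

Finally, (I) concerns auxiliary fields in the ordinary sense, with the transformations of the original fields left unchanged, as in \cite{KK}. It cannot be extended to formulations with additional pure gauge fields, such as that of \cite{Parent}. Indeed, with a new two-form $V$, the Lagrangian $M_1+V\,dF$ is invariant up to a surface term under $\delta A=d\epsilon$, $\delta V=2\kappa\epsilon F$, $\delta F=\delta W=0$, which contain no derivatives of the fields. The price is a new gauge symmetry, $\delta V=\Sigma$, $\delta W=-d\Sigma$, so $V$ is not determined by its field equation. Removing $V$ with this symmetry brings back the derivative in (\ref{3}).

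\end{document}
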